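\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}\ \ }{\hfill{\bf Q.E.D.}\par\medskip}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Kb}{\overline K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\let\phi\varphi

\title{\bf On Hilbert Irreducibility at the\\ Torsion Points of a Drinfeld Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvornicich and Zannier proved an irreducibility theorem over the cyclotomic closure of a number field in which the specializations are roots of unity. Zannier conjectured a similar statement for the torsion points of abelian varieties. We solve the corresponding problem for Drinfeld modules of generic characteristic and arbitrary rank over separable base fields. If a separable cover of the line has points over the torsion field above infinitely many torsion points, then a multiplication map of the module factors through it. The main tools are the Hodge index theorem and the adjoint Drinfeld module.

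\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 11G09, 12E25.

\noindent{\bf Keywords and Phrases:} Torsion points, Drinfeld modules, Hilbert irreducibility.
\end{abstract}

\section{Introduction}

Let $F$ be a global field of characteristic $p$ and $A$ the ring of its elements that are regular outside a fixed place. Let $K$ be a finitely generated separable extension of $F$, and $\phi$ a Drinfeld $A$-module over $K$ with $\phi_a(X)=aX+\cdots$. Write $\Tor$ for its torsion submodule, which lies in the separable closure $K^s$, and put $L:=K^{\rm ab}(\Tor)$. The irreducibility theorem of the title reads as follows.

\begin{theor}\label{HIT}
Let $f\in L[X,Y]$ be separable in $Y$. Assume that $f(\phi_a(X),Y)$ is irreducible over $L(X)$ for every non-zero $a\in A$. Then $f(x,Y)$ is irreducible over $L$ for all but finitely many $x\in\Tor$.
\end{theor}

The assumption is necessary, because $\phi_a$ maps $\Tor$ onto itself. We deduce the theorem from its geometric form.

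\begin{theor}\label{Cover}
Let $U\subset\mathbb A^1_L$ be open and dense, and let $\pi:W\to U$ be a connected finite \'etale cover. If $\pi(W(L))\cap\Tor$ is infinite, then $\phi_a=\pi\circ\rho$ for some non-zero $a\in A$ and some $L$-morphism $\rho:\phi_a^{-1}(U)\to W$.
\end{theor}

For example, let $n$ be prime to $p$, and suppose that $g\in L(X)$ is not an $n$-th power in $\Kb(X)$. Then $g(x)$ is an $n$-th power in $L$ for only finitely many $x\in\Tor$.
\medskip

Questions of this kind were first studied in characteristic zero. For the multiplicative group over a number field, both statements are due to Dvornicich and Zannier \cite{DZ}. Their proof rests on Loxton's theorem \cite{Lox} that a cyclotomic integer with bounded conjugates is a sum of boundedly many roots of unity. Zannier developed the result for tori in \cite{Za}, where he also conjectured the analogue of Theorem~\ref{Cover} for abelian varieties. For covers of abelian varieties, Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ} construct particular torsion points whose fibre has no point over their field of definition. Bary-Soroker, Fehm and Petersen \cite{BFP} work over the whole torsion field, but do not require the specializations to be torsion. For Drinfeld modules, Scanlon's Manin--Mumford theorem \cite{Sc} describes the plane curves with infinitely many points both of whose coordinates are torsion. Here the second coordinate may be any element of $L$. To our knowledge the theorems are new even for the Carlitz module. We do not treat covers of higher dimension, or fields $K$ that are inseparable over~$F$.
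\medskip

We know of no substitute for Loxton's theorem in characteristic $p$, and we argue differently. In Section~2 we show that a splitting of a cover at a torsion point spreads over a large $\fp$-adic region, where $\fp$ divides the order of the point. After averaging over translations, this contradicts the Hodge index theorem. The use of that theorem together with Green functions follows Bost \cite{Bost}, and the differentiation of torsion points is modelled on Fontaine \cite{Fo}. The averaging cannot detect the covers $y^p-y=cX$, which have no counterpart in characteristic zero. They are treated in Section~3 by means of the adjoint module (see \cite{Po}). In Section~4 we pass from the field of a single torsion point to $L$. There we use a device from proofs of the Manin--Mumford conjecture: a Galois automorphism that agrees with an algebraic endomorphism forces a large stabilizer (see \cite{La} and \cite[\S2]{PRo}).

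\section{Invariant vectors at torsion points}

In this section and the next we assume that $\End_{\Kb}(\phi)=A$. Let $r$ be the rank of $\phi$. By a theorem of Pink and R\"utsche \cite{PRu}, the image of $\Gal(K^s/K)$ in $\Aut_A(\Tor)=\GL_r(\widehat A)$ is then open. We fix a non-zero $a_0\in A$ such that the image contains every element congruent to $1$ modulo $a_0$, and such that $a_0$ lies in every prime with residue field $\mathbb F_2$. We also fix $\theta\in A\smallsetminus F^p$. Then $K$ is separable over $k:=\Fp(\theta)$, and we write
$$\phi_\theta(X)=\theta X+\alpha_1X^p+\dots+\alpha_mX^{p^m},\qquad \alpha_m\ne0 .$$

By a {\it local system} $\cF$ on a dense open subset $U$ of the line we mean one given by a finite \'etale Galois cover $Z\to U$ with group $\Gamma$ and a finite-dimensional unitary representation $V$ of $\Gamma$. Its sections over a subset of $U$, or of an analytification of $U$, are the locally constant equivariant maps to $V$ from the inverse image of that subset. In particular this defines the fibres $\cF_x$. After a finite separable extension of $K$ we can take $Z$ geometrically connected, and then $\cF$ is a direct sum of geometrically irreducible local systems. Let $t^*\cF$ be the pullback of $\cF$ by $X\mapsto X+t$. Let $\Stab(\cF)$ be the group of those $t\in\Kb$ for which $t^*\cF$ and $\cF$ are geometrically isomorphic on a dense open set.

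\begin{theor}\label{Inv}
Assume that $K$ is finite over $F$. Let $\cF$ be a geometrically irreducible local system over $K$ such that $\Stab(\cF)$ is finite. Then there are only finitely many $x\in\Tor\cap U$ for which $\Gal(K^s/K(x))$ fixes a non-zero vector of $\cF_x$.
\end{theor}

\noindent{\bf Remark}\ \ Some condition on the stabilizer is needed. The cover $\phi_a$ is geometrically Galois with group $\phi[a]:=\ker\phi_a$, and it has a $K(x)$-rational point above every torsion point $x$ of order prime to $a$.
\medskip

The proof takes up the rest of this section. We begin with some conventions.

The letter $v$ denotes a place of $\Kb$, and $|\cdot|=|\cdot|_v$ extends one of the normalized absolute values of $k$. Let $dv$ be the Galois invariant measure that gives mass $1$ to the set of places above each place of $k$. The product formula reads $\int\log|y|_v\,dv=0$. ``Almost all $v$'' means all $v$ except those above finitely many places of $k$. A place is {\it finite} if $|\theta|_v\le1$. It then lies above a prime $\fp$ of $A$ and a monic prime $\ell$ of $\Fp[\theta]$, and $|\ell|_v=p^{-\deg\ell}$. Analytic notions refer to Berkovich spaces over the completion of $\Kb$ at $v$, and $D(x,\rho)$ is the open disc with centre $x$ and radius $\rho$. Radii and small constants are taken in $p^{\mathbb Q}$. The letter $C$ stands for positive constants that depend only on $K$, $\phi$, $\theta$ and $\cF$, and never on $v$.

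After rescaling $X$, the coefficients of all $\phi_a$ are integral at all finite places. After shrinking $U$, the cover $Z$ is given by $f(X,Y)=0$, where $f\in K[X][Y]$ is monic with discriminant $d(X)$ and $U=\{d\neq0\}$.

Let $\cK_v$ be the group of points whose orbit under $\phi_\theta$ is bounded at $v$. It contains $\Tor$, and $\phi_a^{-1}(\cK_v)=\cK_v$ for $a\ne0$. For finite $v$ it contains the closed unit disc, hence also the set $\{|\phi_a|\le1\}$. It is contained in a disc $|X|\le C_v$, where $1\le C_v\le C$ and $C_v=1$ for almost all $v$.

By Hensel's lemma there are numbers $0<u_v\le1$ with the following property. If $|x|\le C_v$ and $d(x)\ne0$, then
$$R_v(x):=u_v\,|d(x)|^2$$
is at most $1$, the function $|d|$ is constant on $D(x,R_v(x))$, and $Z$ splits over that disc. We can take $u_v$ to depend only on the place of $k$ below $v$, and to be $1$ for almost all $v$. Any two of the discs $D(x,R_v(x))$ are equal or disjoint. The product formula gives
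\begin{equation}\label{radii}
\int\log R_v(x)\,dv\ \ge\ -C\qquad(x\in\Tor\cap U).
\end{equation}

Finally, let $K\to K[[z]]$ be the Taylor homomorphism, which reduces to the identity modulo $z$ and sends $\theta$ to $\theta+z$. Let $\partial=d/d\theta$ on $K^s$. For a polynomial $P$ over $K$, applying these two maps to its coefficients gives polynomials $P^z$ and $\dot P$. Differentiating $\phi_b(x)=0$ we obtain
\begin{equation}\label{der}
\dot\phi_b(x)=-b\,\partial x\qquad(x\in\phi[b]).
\end{equation}

\begin{lemma}\label{Est}
There is $0<\varepsilon<1$ such that the following hold at every finite place.

{\rm(a)} Every non-zero torsion point $x$ satisfies $|x|>\varepsilon$.

{\rm(b)} The Taylor series of every element of $K$ is meromorphic on $|z|\le\varepsilon$. On this disc, $|\phi_a^z(X)-\phi_a(X)|\le|z|/\varepsilon$ for all $a\in A$ and $X\in\cK_v$. In particular $|\dot\phi_a|\le1/\varepsilon$ on $\cK_v$.
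\end{lemma}

\begin{proof}
(a) Suppose $|x|<1$. Passing to a multiple does not increase $|x|$, so we may assume that $x$ has prime order. Since $|\phi_a(x)|=|x|$ for $a\notin\fp$, this order is $\fp$, and $\phi_\ell(x)=0$. The primes $\ell$ that ramify in $K$ account for only finitely many such $x$. For the other primes put $n:=p^{\deg\ell}$. If $X^{p^j}$ is the lowest monomial in the reduction of $\phi_\ell$, then $j\geq1$, and commutation with $\phi_\theta$ gives $\theta^{p^j}\equiv\theta$ modulo $v$. Hence the coefficients of $\phi_\ell$ in degrees less than $n$ are divisible by $\ell$. Now $\phi_\ell(x)/x=0$ implies $|x|^{n-1}\ge|\ell|=1/n$, so $|x|\ge1/2$.

(b) A given element of $K$ has integral Taylor coefficients at almost all places, and a positive radius of convergence at the other finite places, because $K/k$ is separable. Applied to generators of the field $K$, this gives the first claim. For small $\varepsilon$ it also gives the inequality for a finite set of generators $a$ of the ring $A$, together with the integrality of the coefficients of $\phi_a^z$. The inequality passes to sums. It passes to products by the identity
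$$\phi^z_{aa'}(X)-\phi_{aa'}(X)=\phi_a^z\bigl(\phi^z_{a'}(X)-\phi_{a'}(X)\bigr)+(\phi^z_a-\phi_a)\bigl(\phi_{a'}(X)\bigr),$$
since $\phi_{a'}(X)\in\cK_v$ and $|\phi_a^z(y)|\le|y|$ for $|y|\le1$.
\end{proof}

The next lemma says that the upper bound for $\dot\phi_b$ is attained on $\phi[b]$, up to a constant factor.

\begin{lemma}\label{HT}
There is $\eta>0$ with the following property. If $v$ is finite and $b\in A$ satisfies $0<|b|_v<\eta$, then $|\dot\phi_b(x)|_v\ge\eta$ for some $x\in\phi[b]$.
\end{lemma}

\begin{proof}
Let $B$ be the maximum of $1/\varepsilon$ and of the numbers $|\partial x|$ for $x\in\phi[b]$. By (\ref{der}) it suffices to show that $B\ge1/(C|b|)$ when $|b|$ is small. Let $j$ be maximal with $|\ell^j|\ge|b|$. Equality holds unless $\fp$ ramifies over $k$, so in all cases $|\ell^j|\le C|b|$. In particular we may assume $j\geq1$. Every point of $\phi[\ell^j]$ is the sum of a point of $\phi[b]$ and a point of order prime to $\fp$. By (\ref{der}) and Lemma~\ref{Est}, we therefore have $|\partial x|\le B$ on $\phi[\ell^j]$.

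We transfer this bound to the Carlitz module by the Weil pairing (cf.\ \cite{An}, \cite{vdH}), which we need in explicit form. Write $\ell^j=n(\theta)$ and $\Lambda:=K^s[T]/(n(T))$. Define $n_i\in\Fp[\theta]$ by $(n(T)-n(\theta))/(T-\theta)=\sum n_iT^i$. For $x\in\phi[\ell^j]$ put
$$f_x:=\sum_i\phi_{n_i}(x)\,T^i\in\Lambda .$$
Let a superscript $(i)$ raise all coefficients to the power $p^i$. Then $f_{\phi_\theta(x)}=Tf_x$, that is, $(T-\theta)f_x=\sum_{i=1}^m\alpha_if_x^{(i)}$.

The map $x\mapsto(f_x^{(i)})_{0\le i<m}$ extends to a $\Lambda$-linear map $\phi[\ell^j]\otimes_{\Fp}K^s\to\Lambda^m$ between free modules of rank $m$. Suppose that $\sum x_\nu\otimes c_\nu$ is in the kernel, with the $x_\nu$ linearly independent over $\Fp$. Then $\sum c_\nu P(x_\nu)=0$ for $P=\phi_a(X)^{p^i}$, where $a\in\Fp[\theta]$ and $i<m$. These $P$ span all additive polynomials, so all $c_\nu$ vanish by Moore's determinant. The map is thus bijective, and its determinant with respect to a basis of $\phi[\ell^j]$ is a unit of $\Lambda$.

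Multiply this determinant by a fixed $\gamma\in K^s$ with $\gamma^{p-1}=(-1)^{m-1}\alpha_m$. The result is a unit $\omega$ with $\theta\omega+\omega^{(1)}=T\omega$. Hence some coefficient $\xi$ of $\omega$ has exact order $\ell^j$ for the Carlitz module $\mathcal C_\theta(X)=\theta X+X^p$. Now $\xi/\gamma$ is a polynomial over $\Fp$, of degree at most $p^m$, in points of $\phi[\ell^j]$. These points are bounded, so $|\partial\xi|\le CB$.

The minimal polynomial $\Psi=\mathcal C_{\ell^j}/\mathcal C_{\ell^{j-1}}$ of $\xi$ over $k$ is Eisenstein at $\ell$ with constant term $\ell$ (see \cite{Ha1}). Hence $|\dot\Psi(\xi)|=1$. Moreover $\Psi'(\xi)=\ell^j/\xi_1$, where $\xi_1=\mathcal C_{\ell^{j-1}}(\xi)$ has order $\ell$, and $|\xi_1|\ge1/2$ as in the previous proof. Therefore $|\partial\xi|\ge1/(2|\ell^j|)$, and the bound for $B$ follows.
\end{proof}

\begin{lemma}\label{Cont}
There is $\delta>0$ with the following property. Let $v$ be finite, let $0\ne b\in A$, and let $w_x\in\cF_x$, for $x\in\phi[b]\cap U$, be a $\Gal(K^s/K)$-equivariant family of vectors. Then $\cF$ has a section over
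$$\Omega_b:=\bigl\{\,|\phi_b|<1,\ \ |\phi_b|<\delta\,|d\,\dot\phi_b|^2\,\bigr\}$$
whose value at each $x\in\phi[b]\cap\Omega_b$ is $w_x$.
\end{lemma}

\begin{proof}
It is enough to treat a connected component $\Omega$ that meets $\phi[b]$. By Lemma~\ref{Est}, we have $\phi_b^z=\phi_b+\dot\phi_bz+\cdots$ on $\Omega$, where the coefficient of $z^i$ is bounded by $\varepsilon^{-i}$. Also $|d|\le C$ on $\Omega$. For small $\delta$, Newton's method therefore gives an analytic function $z(X)$ on $\Omega$ with
$$\phi_b^{z(X)}(X)=0,\qquad |z|=|\phi_b/\dot\phi_b|<\delta\,|d|^2/\varepsilon .$$
It vanishes exactly at the points of $\phi[b]$, and so it is not constant.

On the inverse image $Z_\Omega$ of $\Omega$ in $Z$, the functions $X$ and $Y$ are bounded by $C$, and $|\partial f/\partial Y|\ge|d|/C$. For small $z$ the coefficients of $f^z-f$ are bounded by $C|z|$. After decreasing $\delta$, Newton's method gives an analytic function $Y^*$ on $Z_\Omega$ with $f^{z(X)}(X,Y^*)=0$, and $Y^*=Y$ wherever $z=0$.

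Substituting $z(X)$ in the Taylor series, and $Y^*$ for $Y$, defines a homomorphism from the finite $K$-algebra $K[X,Y]/(\phi_b,f)$ to the ring of meromorphic functions on $Z_\Omega$. It preserves values at the points above $\phi[b]\cap\Omega$. It sends an idempotent to an idempotent, that is, to the characteristic function of an open and closed subset of $Z_\Omega$. The family $(w_x)$ is a $V$-valued function on the points of $Z$ above $\phi[b]$ that is constant on Galois orbits, and each orbit is cut out by an idempotent. It therefore extends to a locally constant function on $Z_\Omega$. Averaging over $\Gamma$ makes the extension equivariant.
\end{proof}

We now put the Hodge index theorem in the form we need. Let $\cG$ be a local system on an open subset $U'$ of the line over $\Kb$, let $S\subset U'(\Kb)$ be finite, and let $w_x\in\cG_x$ be given for $x\in S$. An {\it elementary section} at $v$ is a function equal to $s\log|J|$ on a set $\Omega$ and to zero elsewhere. Here $J\in\Kb(X)$, the {\it domain} $\Omega\subset U'^{\rm an}$ is a bounded connected component of $\{|J|>1\}$, the poles of $J$ in $\Omega$ are simple and lie in $S$, and $s$ is a section of $\cG$ over $\Omega$. A {\it Green section} is a finite sum $g$ of elementary sections, with domains pairwise equal or disjoint, such that near each $x\in S$
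\begin{equation}\label{sing}
g=-w_x\log|X-x|+\gamma_x
\end{equation}
for some $\gamma_x\in\cG_x$. We put $E(g):=\sum_{x\in S}\langle\gamma_x,w_x\rangle$.

\begin{lemma}\label{Hodge}
Assume that $\cG$ has no non-zero global section. Let $(g_v)$ be a family of Green sections that is invariant under $\Aut(\Kb/K')$ for a finite extension $K'$ of $K$. Assume that for almost all $v$ it is given by the functions $J=1/(X-x)$ on disjoint discs $D(x,1)$. Then $\int E(g_v)\,dv\le0$.
\end{lemma}

\begin{proof}
Let $\cG$ be given by a connected cover $Z'$ with group $\Gamma'$ and a representation $V'$. The vectors $w_x$ define a divisor $\Delta=\sum w(P)P$ on $Z'$ with coefficients in $V'$. Its degree is fixed by $\Gamma'$, hence is zero.

After enlarging $K'$, the smooth compactification of $Z'$ has a regular semistable model over the complete curve with function field $K'$ whose skeleta contain any prescribed finite set of points of type~2 as vertices (see \cite{BPR}). We can therefore arrange the following. The points $P$ extend to disjoint sections. The residue disc of $P$ at $v$ is mapped isomorphically by $X$ onto a disc of some radius $\rho_{v,P}$ on which (\ref{sing}) holds. Outside these residue discs, $g_v$ factors through the retraction to the skeleton and is affine on its edges. For almost all $v$ the fibre is smooth, $\rho_{v,P}=1$, and $g_v$ vanishes on the skeleton.

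The values of the $g_v$ at the vertices define a vertical divisor $\Xi$ with coefficients in $V'$. Extend the intersection form to a hermitian form on such divisors, and normalize it in accordance with $dv$. Let $\zeta_{v,P}$ be the boundary point of the residue disc of $P$. Computing the degree of the conormal bundle of $P$ with the section $dX$, we get $P\cdot P=\int\log\rho_{v,P}\,dv$. Moreover
$$\Xi\cdot\Delta=\int\sum_P\langle g_v(\zeta_{v,P}),w(P)\rangle\,dv=-\,\Xi\cdot\Xi .$$
For the second equality, recall that $-\Xi\cdot\Xi$ is the Dirichlet integral of the $g_v$ over the skeleta, and integrate by parts. The function $g_v$ vanishes on the boundaries of its domains, is harmonic inside them away from the points $P$, and has slope $w(P)$ from $\zeta_{v,P}$ towards $P$.

With (\ref{sing}) this gives $(\Delta+\Xi)^2=\#\Gamma'\int E(g_v)\,dv$. Since $\Delta+\Xi$ is orthogonal to the fibres, its square is at most zero by the Hodge index theorem.
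\end{proof}

\begin{proof}[Proof of Theorem \ref{Inv}]
Let $x_0\in\Tor\cap U$ carry an invariant unit vector, and let $O$ be its Galois orbit over $K$. By conjugation we get unit vectors $w_x$ for $x\in O$, and we put $w_x:=0$ for all other $x$. Let $\fp^n$ be the prime power of largest norm that exactly divides the annihilator of $x_0$. It is enough to bound this norm, so we assume that it is large. Choose $b$ in the annihilator with $\ord_\fp b=n$. The number $H:=-\log|b|_v$ is the same for all $v$ above $\fp$, and it is large.

By openness of the Galois image, the $\fp$-primary components of the points of $O$ are uniformly distributed over a subset of $\phi[\fp^n]$ of density at least $\kappa$, where $\kappa>0$ is a constant. In particular $\#O$ is large.

Fix $v$ above $\fp$, and call $x\in\phi[b]$ {\it good} if $|\dot\phi_b(x)|\ge\kappa\eta/8$. By (\ref{der}), for $a\in A$ and $x\in\phi[b]$ we have
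$$\dot\phi_b(\phi_a(x))=a\,\dot\phi_b(x)-b\,\dot\phi_a(x),$$
and the last term has absolute value at most $|b|/\varepsilon<\kappa\eta/8$. So the points that are not good form a submodule of $\phi[b]$ containing all points of order prime to $\fp$. If $x$ is the point given by Lemma~\ref{HT}, then $\phi_a(x)$ lies in this submodule only if $|a|<\kappa/8$. The submodule therefore has index at least $8/\kappa$. It follows that at least $7/8$ of the points of $O$ are good at $v$.

For $t\in\phi[b]$ put $S_t:=\{x\in O: x+t\in O\}$, so that $\sum_t\#S_t=(\#O)^2$. Consider the local system $\cG_t:=\cF\otimes t^*\overline\cF$, where $\overline\cF$ is the complex conjugate of $\cF$, with the unit vectors $w_{x,t}:=w_x\otimes\overline w_{x+t}$ for $x\in S_t$. It has no non-zero geometric global section unless $t\in\Stab(\cF)$. It is constant on the disc around $x$ of radius
$$R_v(x,t):=\min\bigl(R_v(x),R_v(x+t)\bigr)\ \ge\ R_v(x)R_v(x+t).$$
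We construct Green sections $g_{v,t}$, distinguishing two kinds of places.
\smallskip

{\it Places not above $\fp$.} We take $g_{v,t}:=\sum_{x\in S_t}w_{x,t}\log^+\bigl(R_v(x,t)/|X-x|\bigr)$. The discs involved are equal or disjoint. If $x,x+h\in O$ and $|h|<R_v(x)$, let $e(x,h):=\langle w_{x+h},w_x\rangle$, where the two fibres are identified over $D(x,R_v(x))$. Otherwise let $e(x,h):=0$. Then
$$E(g_{v,t})=\sum_{x\in S_t}\log R_v(x,t)+P_v(t),$$
$$P_v(t):=\sum_{x\in S_t}\sum_{h\ne0}e(x,h)\,\overline{e(x+t,h)}\,\log^+\frac{R_v(x,t)}{|h|}.$$
We have no useful lower bound for a single $P_v(t)$, but the sum over all $t$ is a sum of squares:
$$\sum_tP_v(t)=\sum_{h\ne0}\int_{|h|}^\infty\Bigl|\sum_{x\in O,\ R_v(x)>\rho}e(x,h)\Bigr|^2\,\frac{d\rho}{\rho}\ \ge\ 0 .$$
Each $P_v(t)$ is at most $\sum\log^+(1/|x-x'|)$, the sum being over distinct $x,x'\in O$. By the product formula and the bound $|x-x'|\le C_v$, the integral of this sum over all $v$ is at most $C(\#O)^2$. As $\Stab(\cF)$ is finite, we obtain
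\begin{equation}\label{away}
\int_{v\nmid\fp}\ \sum_{t\notin\Stab(\cF)}P_v(t)\,dv\ \ge\ -C(\#O)^2 .
\end{equation}

{\it Places above $\fp$.} Put
$$G(X):=\mu\,d(X)\,\dot\phi_b(X)\,d(X+t)\,\dot\phi_b(X+t).$$
Here $|\mu|$ is a constant, so small that $|G|\le1/2$ on $\cK_v$ and that
$$\Omega:=\{\,|\phi_b|<1,\ |\phi_b|<|G|^2\,\}$$
is contained in both $\Omega_b$ and $\Omega_b-t$. Then $\Omega$ is a union of bounded components of $\{|G^2/\phi_b|>1\}$. By Lemma~\ref{Cont}, the system $\cG_t$ has a section $s$ over $\Omega$ with value $w_x\otimes\overline w_{x+t}$ at each $x\in\phi[b]\cap\Omega$.

For $x\in S_t$ put $\rho_x:=\varepsilon|b|R_v(x,t)$, and call $x$ {\it degenerate} if $|G(x)|^2\le|b|\rho_x$. The non-degenerate points lie in $\Omega$. Let $\Omega'$ be the union of the components that contain one of them. Since $s$ has norm $1$ on $\Omega'$, every point of $\phi[b]\cap\Omega'$ belongs to $S_t$.

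Let $x$ be degenerate. As $|G|\le1$ on the closed unit disc around $x$, at the boundary point of $D(x,\rho_x)$ we have
$$|G|^2\le\max\bigl(|G(x)|^2,\rho_x^2\bigr)\le|b|\rho_x\le|\phi_b| .$$
So this boundary point is not in $\Omega$. The disc contains no other torsion point, by Lemma~\ref{Est}, and hence it is disjoint from $\Omega'$.

We may thus define $g_{v,t}$ as $s\log|G^2/\phi_b|$ on $\Omega'$, and as $w_{x,t}\log(\rho_x/|X-x|)$ on $D(x,\rho_x)$ for degenerate $x$. The derivative of $\phi_b$ with respect to $X$ is $b$, so
$$E(g_{v,t})=\sum_{x\in S_t}\log\max\bigl(\rho_x,\ |G(x)|^2/|b|\bigr).$$
The term of index $x$ is at least $\log R_v(x)+\log R_v(x+t)-C\pm H$. The sign is $+$ if $x$ and $x+t$ are both good, and $-$ otherwise. Among the pairs $(x,t)$ with $t\notin\Stab(\cF)$, the sign $+$ occurs at least
$$\tfrac{49}{64}(\#O)^2-\#\Stab(\cF)\cdot\#O\ \ge\ \tfrac34(\#O)^2$$
times. The sign $-$ therefore occurs at most $\frac14(\#O)^2$ times.
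\smallskip

The places above $\fp$ have total mass between $1/[F:k]$ and $1$. Combining the last estimate with (\ref{radii}), (\ref{away}) and Lemma~\ref{Hodge}, we find
$$0\ \ge\sum_{t\notin\Stab(\cF)}\int E(g_{v,t})\,dv\ \ge\ (\#O)^2\Bigl(\frac{H}{2[F:k]}-C\Bigr).$$
This bounds $H$, and with it the norm of $\fp^n$.
\end{proof}

\section{Additive covers at torsion points}

Here $K$ is again any finitely generated separable extension of $F$, and $N:=\Gal(K^s/L)$. Note that an element of $\Gal(L/K)$ which acts on $\Tor$ as a scalar is central, because $\Gal(L/K)$ embeds in $\GL_r(\widehat A)\times\Gal(K^{\rm ab}/K)$.

For $c\in\Kb$, let $\cL_c$ be the local system of rank one attached to the cover $y^p-y=cX$ and to a fixed non-trivial character of $\Fp$. The {\it adjoint} of an additive polynomial $P=\sum b_iX^{p^i}$ is the map
$$P^*(c):=\sum_i(b_ic)^{1/p^i}.$$
We have $(P\circ Q)^*=Q^*\circ P^*$, and the pullback of $\cL_c$ by $P$ is $\cL_{P^*(c)}$. The system $\cL_c$ is geometrically constant only for $c=0$. Thus $\ker\phi_b^*$ is the group of characters of the covering group $\phi[b]$ of $\phi_b$ (see \cite{Po}). Let $\Tor^*$ be the union of the groups $\ker\phi_b^*$ for $b\neq0$.

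\begin{theor}\label{Add}
Let $\cF$ be a geometrically irreducible local system over $K$ such that $\Stab(\cF)$ is infinite. Assume that $\cF_x^N\ne0$ for infinitely many $x\in\Tor$. Then $\cF$ is geometrically isomorphic to $\cL_c$ for some $c\in\Tor^*$.
\end{theor}

We need a lemma on the Galois action. Call a sequence of non-constant elements $b\in A$ a {\it test sequence} if it is of one of two kinds. In the first kind, the $b$ are the powers of a fixed element. In the second, they generate products of distinct primes whose smallest degree tends to infinity.

\begin{lemma}\label{Test}
An infinite Galois stable subgroup of $\Tor$ contains $\phi[b]$ for all $b$ in some test sequence. The same holds for $\Tor^*$ and the groups $\ker\phi_b^*$.
\end{lemma}

\begin{proof}
The subgroup is stable under the ring generated by the operators $g-1$, where $g\in\GL_r(A_\fp)$ and $g\equiv1\bmod a_0$. By the choice of $a_0$ this ring is $a_0M_r(A_\fp)$. So if the subgroup has an element whose $\fp$-primary component has order $\fp^n$, it contains $\phi_{a_0}(\phi[\fp^n])$. Being infinite, it contains either all $\fp$-primary torsion for one $\fp$, or $\phi[\fp]$ for infinitely many $\fp$. The claim follows because the class group of $A$ is finite. The same argument applies to $\Tor^*$, on which the Galois group acts by the contragredient representation.
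\end{proof}

\begin{proof}[Proof of Theorem \ref{Add}]
Let $\overline Z\to\mathbb P^1$ be the smooth connected Galois cover over $\Kb$ whose group $\Gamma$ is the geometric monodromy group of $\cF$. Its set of branch points in $\mathbb A^1$ is finite and stable under $\Stab(\cF)$, hence empty. The translations in $\Stab(\cF)$ lift to $\overline Z$, and their lifts form an infinite group of finite exponent. An infinite subgroup of it fixes every point above $\infty$. This is impossible if $\overline Z$ has positive genus, or if it has genus zero and two such points. So $\Gamma$ acts freely on an affine line, and therefore by translations. Having a faithful irreducible representation, it has order $1$ or $p$. Hence $\cF$ is geometrically isomorphic to some $\cL_c$.

After a finite separable extension of $K$, the element $c$ lies in the perfect closure $K^{\rm perf}$, and the isomorphism is defined over that field. Let $M$ be the group of those $x\in\Tor$ for which $y^p-y=cx$ has a solution in $L^{\rm perf}$. It is infinite and Galois stable, so it contains $\phi[b]$ for all $b$ in a test sequence. The pairs $(x,y)$ form an extension $\widetilde M$ of $M$ by $\Fp$.

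We apply the argument of Sah's lemma. Choose $\sigma\in\Gal(L/K)$ acting on $\Tor$ as a scalar $1+a_0u$ with $u\in\widehat A^\times$. Since $\sigma$ is central and $\sigma-1$ kills $\Fp$, the operator $\sigma-1$ induces an equivariant homomorphism $M\to\widetilde M$ that lifts multiplication by $a_0u$. So there is an equivariant additive function $y$ on $\phi[b]$ with $y(x)^p-y(x)=c\,\phi_{a_0}(x)$. Interpolate it by an additive polynomial $Q$ over $K^{\rm perf}$. Then $c\,\phi_{a_0}-(Q^p-Q)$ vanishes on $\phi[b]$, so it equals $P\circ\phi_b$ with $P$ additive over $K^{\rm perf}$. Evaluating adjoints at $1$ gives
\begin{equation}\label{div}
c':=\phi_{a_0}^*(c)=\phi_b^*(c_b),\qquad\text{where } c_b:=P^*(1)\in K^{\rm perf}.
\end{equation}
We shall show that the $c_b$ lie in a finite set. Then $c_b=c_{b'}$ for some $b\ne b'$. It follows that $\phi^*_{b-b'}$ kills $c_b$, hence also $c'$, and so $c\in\Tor^*$.

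For $y\in K^{\rm perf}$ let $\iota(y)$ be the least $e\ge0$ with $y^{p^e}\in K$, and let $p^{n(a)}$ be the degree of $\phi_a$. Then $\iota(\phi_a^*(y))\le\iota(y)+n(a)$, with equality if $\iota(y)>0$. By (\ref{div}) we have $\phi_b^*(\phi_a^*(c_b))=\phi_a^*(c')$. Hence $\phi_a^*(c_b)\in K$ whenever $n(a)+\iota(c')\le n(b)$. After dropping finitely many $b$, the elements $c_b$, $\phi_\theta^*(c_b)$ and $\phi^*_{\theta^2}(c_b)$ all lie in $K$.

Let $v$ be a prime divisor on a fixed normal projective model of $K$ over $\Fp$. We claim that $|c_b|_v$ is bounded. Let $i\geq1$ be minimal with $\alpha_i\ne0$, and put $D(y):=\phi_\theta^*(y)-\theta y$. As $|y|_v\to\infty$ we have $D(y)\sim(\alpha_iy)^{1/p^i}$ and $\phi_\theta^*(y)\sim\theta y$, so
$$D(\phi_\theta^*(y))/D(y)\longrightarrow\theta^{1/p^i}.$$
For $y=c_b$ the left side lies in $K$. But $\theta$ is not a $p$-th power in $K$, nor in the completion $K_v$, which is separable over $K$. This proves the claim.

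It remains to see that the $c_b$ have no poles outside a fixed finite set of divisors. Outside such a set, $c'$ is integral and every $\phi_a$ with $a\ne0$ has integral coefficients and unit leading coefficient. We may also assume that $\ord_vb=0$ for a test sequence of the first kind. For the second kind we may assume $\ord_vb\le1$, because $K/F$ is separable and so only finitely many divisors are ramified over a prime of $A$.

Suppose that $\ord_vc_b=-e<0$, and write $\phi_b=\sum b_iX^{p^i}$, so that $c'=\sum(b_ic_b)^{1/p^i}$. If $\ord_vb=0$, the term with $i=0$ has strictly smallest order. If $\ord_vb=1$, let $j\geq1$ be the first index for which $b_j$ is a unit. Commutation with $\phi_\theta$ gives $\theta^{p^j}\equiv\theta$ modulo $v$. Hence $j\ge2$ once the prime factors of $b$ do not divide $\theta^p-\theta$, which holds for all but finitely many $b$. The term with $i=0$ has order $1-e$, and those with $0<i<j$ have order at least $(1-e)/p^i$. The term with $i=j$ has order $-e/p^j$, and the later terms have larger order. So the minimum is attained only at $i=j$ if $e=1$, and only at $i=0$ if $e\ge2$. In every case $c'$ has a pole at $v$, which is a contradiction.

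Thus, with finitely many exceptions, the $c_b$ have poles bounded by a single divisor on a normal projective variety over a finite field. They form a finite set.
\end{proof}

The following consequence of Lemma~\ref{Test} is needed in the next section. We use the fact that $\cL_c$ is constant on an open disc $D(x,\rho)$ if and only if $|c|\rho\le1$. Indeed, up to a constant, the only power series solution of $y^p-y=cX$ at $x$ is $-\sum_{i\geq0}(c(X-x))^{p^i}$.

\begin{lemma}\label{Fin}
Assume that $K$ is finite over $F$. Let $\rho_v>0$ depend only on the restriction of $v$ to $K$, with $\rho_v=1$ for almost all $v$. Then only finitely many $c\in\Tor^*$ satisfy $|c|_v\rho_v\le1$ for all $v$.
\end{lemma}

\begin{proof}
These $c$ form a Galois stable subgroup. If it is infinite, it contains $\ker\phi_b^*$ for all $b$ in a test sequence. The cover $\phi_b$ then splits over $D(0,\rho_v)$, so $\phi_b$ is injective on $D(0,\rho_v/|b|_v)$. Take $b$ far out in the sequence and $v$ dividing $b$. For either kind of test sequence we then have $\rho_v/|b|_v>C_v$. The disc thus contains $\phi[b]$, which is a contradiction.
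\end{proof}

\section{Proof of the irreducibility theorem}

We now drop the assumption on $\End_{\Kb}(\phi)$. Both theorems of the introduction follow from the next statement.

\begin{theor}\label{Sheaf}
Let $\cF$ be a geometrically irreducible local system over $K$ such that $\cF_x^N\ne0$ for infinitely many $x\in\Tor$. Then the pullback of $\cF$ by some $\phi_a$, $a\ne0$, is geometrically constant.
\end{theor}

\begin{proof}
We may replace $K$ by a finite separable extension, since this only makes $N$ smaller. By \cite[Prop.~3.2]{Ha2} (see also \cite[\S4.7]{Go}), there is an isogeny $\lambda:\phi'\to\phi$, where $\phi'$ extends to a Drinfeld module over the normalization $A'$ of $\End_{\Kb}(\phi)$ and $\End_{\Kb}(\phi')=A'$. In generic characteristic all of this is defined over $K^s$. Some geometrically irreducible summand of the pullback of $\cF$ by $\lambda$ satisfies the hypothesis for $\phi'$. Assume the theorem for $\phi'$. Every $\lambda\circ\phi'_{a'}$ with $a'\neq0$ is a left factor of some $\phi_a$ with $a\ne0$, so the pullback of $\cF$ by some $\phi_a$ has a non-zero geometric global section. Since $\phi_a$ is geometrically Galois and $\cF$ is irreducible, that pullback is geometrically constant. We may therefore assume that $\End_{\Kb}(\phi)=A$. By Theorem~\ref{Add}, it is then enough to prove that $\Stab(\cF)$ is infinite.
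\medskip

Suppose first that $K$ is finite over $F$, and that $\Stab(\cF)$ is finite. Let $\Sigma$ be the infinite set of torsion points with $\cF_x^N\neq0$. We make the following observation.

\begin{itemize}
\item[$(*)$] Let $\psi(X)=\phi_a(X)+t$ with $a\ne0$ and $t\in\Tor$. Suppose that for infinitely many $x\in\Sigma$ there is $\sigma\in\Gal(L/K)$, acting on $\Tor$ as a scalar, with $\sigma(x)=\psi(x)$. Then the pullback $\cF'$ of $\cF$ by $\psi$ is geometrically isomorphic to $\cF\otimes\cL_c$ for some $c\in\Tor^*$.
\end{itemize}

Indeed, the orthogonal projection $\cF_x\to\cF_x^N$ followed by $\sigma$ is a non-zero map $\cF_x\to\cF_{\sigma(x)}=\cF'_x$. It commutes with $\Gal(K^s/K(x))$, because $\sigma$ is central. So after a finite separable extension of $K$, some geometrically irreducible summand of $\Hom(\cF,\cF')$ has invariant vectors at infinitely many torsion points. Its stabilizer is infinite by Theorem~\ref{Inv}, and so it is an $\cL_c$ with $c\in\Tor^*$ by Theorem~\ref{Add}. The resulting map $\cF\otimes\cL_c\to\cF'$ is non-zero. It is an isomorphism because its source is irreducible and the ranks agree. This proves $(*)$.

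Choose $a\equiv1\bmod a_0$ with $a\ne0$ and $\#\phi[a]>\#\Stab(\cF)$. Consider the primary components of the points of $\Sigma$ at the primes dividing $a$.

Assume that they take only finitely many values. Let $\sigma$ act as $1$ at the primes dividing $a$, and as $a$ at all other primes. Then $\sigma(x)-\phi_a(x)$ takes a fixed value $t$ for infinitely many $x\in\Sigma$, so $(*)$ applies. The system $\cF'$ is invariant under $\phi[a]$, and $\cL_c$ is geometrically invariant under all translations. Hence $\phi[a]\subset\Stab(\cF)$, contrary to the choice of $a$.

Otherwise there is a prime $\fp$ dividing $a$ at which the orders $\fp^n$ of these components are unbounded. Let $\varpi$ be a uniformizer at $\fp$, and fix $j\ge1$. For $n>j$, let $\sigma$ act as $1+\varpi^{n-j}$ at $\fp$ and as $1$ elsewhere. Then $\sigma(x)-x$ has order $\fp^j$, so it takes a fixed value $t_j$ for infinitely many $x\in\Sigma$. By $(*)$ we have $t_j^*\cF\cong\cF\otimes\cL_{c_j}$ with $c_j\in\Tor^*$.

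In the notation of Section~2, let $d_0$ be the leading coefficient of $d$. At each place $v$ there is a point $\xi$ with $|\xi|\le1$ at which both $|d(\xi)|$ and $|d(\xi+t_j)|$ are at least $|d_0|$. Then $\cF$ and $t_j^*\cF$ are constant on $D(\xi,u_v|d_0|^2)$, and hence so is $\cL_{c_j}$. Thus $|c_j|_v\,u_v|d_0|_v^2\le1$ for all $v$ and $j$. By Lemma~\ref{Fin} the $c_j$ take only finitely many values. But $c_i=c_j$ implies $t_i-t_j\in\Stab(\cF)$, and the $t_j$ are distinct. This is again a contradiction. The theorem is now proved for all $\phi$ when $K$ is finite over $F$.
\medskip

For general $K$ we specialize. After extending $K$, the system $\cF$ is given by a geometrically connected cover $Z$ and a faithful representation of $\Gamma$. Choose a smooth $F$-algebra with fraction field $K$ over which $\phi$ is a Drinfeld module, and over which $Z\to U$ extends to an \'etale Galois cover with geometrically connected fibres. If $\#\Gamma=p$, write $Z$ geometrically as $y^p-y=g(X)$, where all poles of $g$ have order prime to $p$. In that case we also localize so that the poles stay distinct and keep their orders under specialization.

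Choose a closed point whose residue field $K_0$ is separable over $F$, and a decomposition group above it. This group maps onto $\Gal(K_0^s/K_0)$. Specialization is an equivariant bijection on $\Tor$, and on the fibres $\cF_x$ for all but finitely many $x\in\Tor$. The analogue $N_0$ of $N$ over $K_0$ consists of the elements of the closed commutator subgroup that act trivially on torsion. Its elements therefore lift to elements of the decomposition group that lie in $N$. So the specialized local system satisfies the hypothesis of the theorem.

By the case already treated, the specialized system is geometrically of the form $\cL_c$. Hence $\#\Gamma\in\{1,p\}$, and in the second case the only pole of $g$ is a simple pole at infinity. So $\cF$ itself is geometrically of the form $\cL_c$, and its stabilizer is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cover}]
The curve $W$ is geometrically connected, since it is connected and has an $L$-point. Over a finite separable extension of $K$, the local system of functions on the fibres of $\pi$ is a direct sum of geometrically irreducible ones. Let $\cF'$ be the sum of those summands that become geometrically constant after pullback by some $\phi_a$, and choose one $a$ that works for all of them.

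By Theorem~\ref{Sheaf}, for all but finitely many $x\in\Tor$ every $N$-invariant function on $\pi^{-1}(x)$ lies in $\cF'_x$. So there is $y\in W(L)$ above a torsion point $x$ whose characteristic function lies in $\cF'_x$. Then $y$ is fixed by the geometric fundamental group of $\phi_a^{-1}(U)$. This gives a morphism $\rho$ over $K^s$ with $\pi\circ\rho=\phi_a$.

As a morphism of connected finite \'etale covers, $\rho$ is surjective. Any point $x'$ with $\rho(x')=y$ is torsion, hence rational over the original field $L$. The conjugates of $\rho$ over $L$ agree at $x'$, so they are equal. Thus $\rho$ is defined over $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HIT}]
Let $Z\to U$ be the connected \'etale Galois cover over $L$ defined by the splitting field of $f$, for a sufficiently small $U$, and let $\Gamma$ be its group. Suppose that $f(x,Y)$ is reducible for some $x\in\Tor\cap U$. Then a decomposition group $\Gamma_0\subset\Gamma$ at $x$ is intransitive on the roots of $f$, and $Z/\Gamma_0$ has an $L$-point above $x$. If this happens for infinitely many $x$, a single $\Gamma_0$ occurs infinitely often. By Theorem~\ref{Cover}, some $\phi_a$ factors through $Z/\Gamma_0$ over $L$. The Galois group of $f(\phi_a(X),Y)$ over $L(X)$ then lies in a conjugate of $\Gamma_0$. So this polynomial is reducible, contrary to the assumption.
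\end{proof}

\noindent{\bf Remark}\ \ Every group $\phi[\fp]$ has subgroups of index $p$. They give covers of degree $p$ over $L$ that stay irreducible under $\phi_a$ unless $a\in\fp$. So the hypothesis of Theorem~\ref{HIT} cannot be restricted to a finite set of $a$ depending only on $\deg_Yf$, as it can for the multiplicative group.

\end{document}
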